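\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\an}{\chi^{\rm a}_\Phi}

\begin{document}

\title[Abrahamse's Theorem for arbitrary matrix symbols]
{Abrahamse's Theorem for Arbitrary Matrix Symbols of Bounded Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a matrix-valued version of Abrahamse's Theorem with no
assumption on the singularities of the symbol. If $\Phi$ or $\Phi^*$
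is of bounded type, $T_\Phi$ is hyponormal, and the kernel of its
self-commutator is invariant, then $T_\Phi$ is the direct sum of a
normal operator and an extension of an analytic Toeplitz operator by
an operator acting inside a model space. The analytic block is
governed by the characteristic polynomial of $\Phi$. This gives a
necessary and sufficient condition for normality when the
self-commutator has finite rank, and it recovers the theorem of Curto,
Hwang and Lee on tensored-scalar singularities. An example shows that
the model space block cannot be omitted. We then settle the conjecture
that a subnormal Toeplitz operator with rational symbol is a direct
sum of a normal and an analytic one. The conjecture is false, but it
holds after a constant block is added to the symbol, and we determine
exactly when that block is needed.
\end{abstract}

\maketitle

\section{Introduction}

Halmos \cite{Ha} asked in 1970 whether a subnormal Toeplitz operator
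must be normal or analytic. Cowen and Long \cite{CoL} showed that it
need not be. The answer is affirmative, however, for symbols of
bounded type, that is, for quotients of $H^\infty$-functions.

\medskip
\noindent\textbf{Abrahamse's Theorem} (\cite{Ab}). \textit{Let
$\varphi\in L^\infty$, with $\varphi$ or $\overline\varphi$ of bounded
type. Then $T=T_\varphi$ is normal or analytic provided that
\begin{itemize}
\item[(i)] $T$ is hyponormal;
\item[(ii)] $\ker[T^*,T]$ is invariant under $T$.
\end{itemize}}
\medskip

We call (i) and (ii) \emph{Abrahamse's conditions}. Every subnormal
operator satisfies them. For matrix symbols the dichotomy fails, as
$\operatorname{diag}(z+\overline z,z)$ shows, and the known extensions
add a hypothesis that excludes such mixtures. Curto, Hwang and Lee
\cite{CHL1} imposed two coprimality conditions, one of which was
recently removed in \cite{ACHLP}; see \cite{ZLZ} for a parallel result
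on hyponormal squares. With Kang, they treated rational symbols having
a matrix pole \cite{CHKL}. The most general result of this kind is
\cite[Theorem 7.3]{CHL2}. It says that Abrahamse's conditions force
$T_\Phi$ to be normal if $\Phi$ and $\Phi^*$ are of bounded type and
$\Phi$ has a \emph{tensored-scalar singularity}, meaning that
$\ker H_\Phi\subseteq uH^2_{\C^n}$ for a nonconstant inner function
$u$. In this paper we consider the following question:
$$
\text{What do Abrahamse's conditions imply when the singularities of
$\Phi$ are arbitrary?}
$$

Our answer is phrased in terms of $\det(\lambda I-\Phi)$. Factor this
polynomial over the field of quotients of $H^\infty$. Let $\an$ be the
product, with multiplicity, of the monic irreducible factors whose
coefficients lie in $H^\infty$ and are not all constant.

In Section 3 we show that if $\Phi$ or $\Phi^*$ is of bounded type,
then Abrahamse's conditions alone imply
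\begin{equation}\label{form}
T_\Phi\cong N\oplus\begin{pmatrix}T_\Psi&X\\0&\Lambda\end{pmatrix}.
\end{equation}
Here $N$ is normal, $\Psi$ is analytic with characteristic polynomial
$\an$, and $\Lambda$ acts on a subspace of a model space, which is
finite dimensional if $\Phi$ is rational (cf.\ Theorem \ref{main}).
The main step is a determinant identity, with constant coefficients,
between $\Phi$ and $\Phi^*$ (cf.\ Lemma \ref{key}).

In Section 4 we deduce that $T_\Phi$ is normal if and only if $\an=1$,
in two situations (cf.\ Theorem \ref{normal}). The first is that the
self-commutator has finite rank, which covers all rational symbols.
The second includes all symbols with a tensored-scalar singularity, so
that \cite[Theorem 7.3]{CHL2} is a special case. One would like the
equivalence to hold for every symbol of bounded type. In Section 5 we
show that it does not: $\Lambda$ can be a pure hyponormal operator
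even when $\an=1$ (cf.\ Theorem \ref{counter}).

Section 6 concerns the conjecture, made in \cite{CHKL} and restated in
\cite[Section 5.2]{CHL3}, that every subnormal Toeplitz operator with
a rational matrix symbol is unitarily equivalent to the direct sum of
a normal operator and an analytic Toeplitz operator. The pure
quasinormal case was proved in \cite{CHKL}. Yakubovich \cite{Ya}
represented as analytic Toeplitz operators the pure subnormal
operators with finite rank self-commutator whose minimal normal
extensions have no eigenvalues. We give a $2\times2$ counterexample to
the conjecture (cf.\ Example \ref{CHKL}). We also prove that it
becomes true after a constant block is added to the symbol, and we
characterize the operators for which it holds as stated (cf.\ Theorem
\ref{rational}).

Section 7 states the question that we leave open.

\section{Preliminaries}

We write $L^2$ and $H^2$ for the $\C^n$-valued spaces on the unit
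circle $\mathbb T$, unless another range is indicated, and $P$ for the
projection onto $H^2$. A matrix function belongs to $H^\infty$, is of
bounded type, or is rational, if its entries have that property. For
$\Phi\in L^\infty_{M_n}$, let $M_\Phi$ be multiplication by $\Phi$ on
$L^2$, and put
$$
T_\Phi f=P(\Phi f),\qquad H_\Phi f=(I-P)(\Phi f)\qquad(f\in H^2).
$$
For a square inner function $\Delta$, put
$\cH(\Delta)=H^2\ominus\Delta H^2$; for a scalar inner function
$\theta$, put $\cH(\theta)=H^2\ominus\theta H^2$. For facts on
subnormal and hyponormal operators we refer to \cite{Con}.

Let $\F$ be the field of quotients of $H^\infty$. Its elements are
meromorphic in $\mathbb D$, and the nonzero ones are nonzero a.e.\ on
$\mathbb T$. Hence linear independence over $\F$ is the same as
pointwise independence a.e. If $\phi\in\F\cap L^\infty$, then
$\theta\phi\in H^\infty$ for some inner $\theta$, which can be taken
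to be a finite Blaschke product if $\phi$ is rational. We also note:
\begin{equation}\label{divisor}
\text{a monic divisor in $\F[\lambda]$ of a monic polynomial in
$H^\infty[\lambda]$ lies in $H^\infty[\lambda]$.}
\end{equation}
Indeed, its roots, and therefore its coefficients, are bounded in
$\mathbb D$.

We use the matrix version of Cowen's criterion.

\begin{lemma}[\cite{GHR}]\label{GHR}
$T_\Phi$ is hyponormal if and only if $\Phi$ is normal a.e.\ and there
is $K\in H^\infty_{M_n}$ with $\|K\|_\infty\le1$ and
$G:=\Phi-K\Phi^*\in H^\infty_{M_n}$.
\end{lemma}

From now on $T=T_\Phi$ is hyponormal, $K$ and $G$ are as in Lemma
\ref{GHR}, and $\cN=\ker[T^*,T]$. Observe that $\Phi$ is of bounded
type whenever $\Phi^*$ is.

\begin{lemma}\label{kernel}
We have $\ker H_{\Phi^*}\subseteq\cN$, and for $g\in\cN$,
\begin{equation}\label{HK}
H_\Phi g=KH_{\Phi^*}g,\qquad H_{\Phi^*}g=K^*H_\Phi g.
\end{equation}
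If $\cN$ is invariant under $T$, then for $g\in\cN$ and $k\ge0$,
\begin{equation}\label{rec}
T^*T^kg=T^kT^*g,\qquad T^{k+1}g=G\,T^kg+K\,T^kT^*g.
\end{equation}
\end{lemma}

\begin{proof}
Put $h=H_{\Phi^*}g$. Then $H_\Phi g=(I-P)(Kh)$. Since $\Phi$ is
normal,
$$
\langle[T^*,T]g,g\rangle=\|h\|^2-\|H_\Phi g\|^2 .
$$
This gives the inclusion. If $g\in\cN$, then equality holds throughout
$\|(I-P)(Kh)\|\le\|Kh\|\le\|h\|$, which gives (\ref{HK}).
Consequently
$$
Tg=\Phi g-Kh=Gg+K(\Phi^*g-h)=Gg+KT^*g.
$$
If $\cN$ is invariant, the first identity in (\ref{rec}) follows by
induction. The second follows by applying the last formula to $T^kg$.
\end{proof}

Suppose now that $\Phi$ is of bounded type. Let $p_1,\dots,p_r$ be the
distinct monic irreducible factors of $\det(\lambda I-\Phi)$ in
$\F[\lambda]$. The matrix $(p_1\cdots p_r)(\Phi)$ is normal and
nilpotent, hence zero. The Chinese Remainder Theorem gives nonzero
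idempotents $E_i\in\F[\Phi]$ with
$$
\sum_iE_i=I,\qquad E_iE_j=0\ \ (i\ne j),\qquad p_i(\Phi)E_i=0.
$$
The $E_i(z)$ are normal, so they are orthogonal projections, and they
commute with $\Phi(z)$ and $\Phi(z)^*$. Each algebra $\F[\Phi]E_i$ is
a field. In particular, if $q\in\F[\lambda]$ and $q(\Phi)$ annihilates
a nonzero column in $E_i\F^n$ or a nonzero row in $\F^nE_i$, then
$p_i$ divides $q$.

\begin{definition}
The factor $p_i$ is \emph{constant} if $p_i=\lambda-c$ with $c\in\C$.
It is \emph{analytic} if it lies in $H^\infty[\lambda]$ and is not
constant, and it is \emph{singular} otherwise. We let $\Pi$ be the sum
of the $E_i$ with $p_i$ analytic.
\end{definition}

Thus $\an$ is the characteristic polynomial of $\Phi$ on the range of
$\Pi$. We also need the closed subspace
$$
\cA=\{f\in H^2:\ \Phi^kf\in H^2\text{ for all }k\ge1\}.
$$
It is invariant under multiplication by $z$ and by $\Phi$, and
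$T=M_\Phi$ on $\cA$.

\begin{lemma}\label{factors}
\begin{itemize}
\item[(a)] If $p_i$ is not singular, then
$\theta E_iH^2\subseteq\cA$ for some inner $\theta$.
\item[(b)] If $p_i$ is singular, then $\cA\cap E_iL^2=\{0\}$.
\item[(c)] If $p_i$ is analytic, then no nonzero closed subspace of
$H^2\cap E_iL^2$ is invariant under multiplication by $z$, $\Phi$ and
$\Phi^*$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), choose $\theta$ with $\theta\Phi^kE_i\in H^\infty$ for
$k<\deg p_i$. The relation $p_i(\Phi)E_i=0$ extends this to all $k$.

By the Beurling--Lax--Halmos Theorem, a nonzero closed subspace of
$H^2\cap E_iL^2$ invariant under $z$ and $\Phi$ has the form
$\Theta H^2_{\C^m}$ with $\Theta$ inner. Then $\Phi\Theta=\Theta\Psi$,
where $\Psi=\Theta^*\Phi\Theta\in H^\infty$. For
$q=\det(\lambda I-\Psi)$ we have $q(\Phi)\Theta=0$, so $p_i$ divides
$q$. By (\ref{divisor}), $p_i$ is not singular, which proves (b). If
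the subspace is also invariant under $\Phi^*$, then
$\Psi^*\in H^\infty$. Hence $\Psi$ is constant, and so is $p_i$. This
proves (c).
\end{proof}

The next lemma allows us to make no assumption on $\Phi^*$.

\begin{lemma}\label{star}
If $KE_i\ne0$, then $\Phi^*E_i\in\F[\Phi]E_i$. If $KE_i=0$, then $p_i$
is not singular. Hence $\Phi^*E_i$ is of bounded type whenever $p_i$
is not analytic.
\end{lemma}

\begin{proof}
Let $v$ be a nonzero row of $KE_i$, and let $d=\deg p_i$. The rows
$v,v\Phi,\dots,v\Phi^{d-1}$ are independent over $\F$. By normality,
for a.e.\ $z$ there are scalars $c_j(z)$ with
$\Phi^*E_i=\sum_{j<d}c_j\Phi^jE_i$ at $z$. Thus
$v\Phi^*=\sum_jc_jv\Phi^j$. Since $v\Phi^*$ is a row of $(\Phi-G)E_i$,
Cramer's rule shows that $c_j\in\F$.

If $KE_i=0$, then $\Phi E_i=GE_i$, and so $\Phi^kE_i=G^kE_i$ for all
$k$. Hence $p_i$ divides $\det(\lambda I-G)$, and (\ref{divisor})
applies. Finally, if $p_i=\lambda-c$ with $c\in\C$, then
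$\Phi^*E_i=\overline cE_i$.
\end{proof}

\begin{lemma}\label{rat}
If $\Phi$ is rational, then so is each $E_i$.
\end{lemma}

\begin{proof}
The coefficients of the $p_j$, and hence the entries of $E_i$, are
algebraic over $\C(z)$. So there is a nonzero polynomial $a$ such that
the entries of $aE_i$ are integral over $\C[z]$. By (\ref{divisor}),
$aE_i\in H^\infty$. Since $E_i$ is bounded, $bE_i\in H^\infty$ for a
finite Blaschke product $b$. Thus $H_{E_i}=H_{E_i^*}$ has finite rank,
and $E_i$ is rational by Kronecker's theorem.
\end{proof}

\section{Abrahamse's Theorem without a singularity hypothesis}

We begin with a test for membership in $\cA$.

\begin{lemma}\label{zero}
Let $\mathcal E\subseteq H^2$ satisfy
$z\mathcal E\subseteq\mathcal E$. If $(T^kg)(0)=0$ for all
$g\in\mathcal E$ and $k\ge1$, then $\mathcal E\subseteq\cA$.
\end{lemma}

\begin{proof}
The vector $(Tz^jg)(0)$ is the $(-j)$-th Fourier coefficient of
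$\Phi g$. Hence $\Phi\mathcal E\subseteq H^2$. The set
$\Phi\mathcal E=T\mathcal E$ satisfies the same hypotheses, and the
result follows by induction.
\end{proof}

Define the polynomial
$$
D(\lambda,\nu)=\det\bigl(\lambda I-G(0)-\nu K(0)\bigr)\in\C[\lambda,\nu].
$$
It has total degree $n$ and is monic of degree $n$ in $\lambda$.

\begin{lemma}\label{key}
Let $\Phi$ be of bounded type, and let $T_\Phi$ satisfy Abrahamse's
conditions. If $p_i$ is singular, then $D(\Phi,\Phi^*)E_i=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{star} there is an inner $\theta$ with
$\theta\Phi^j\Phi^{*l}E_i\in H^\infty$ for $j+l\le n$. Fix
$f\in\theta E_iH^2$ and $k\ge0$. For $q\in\C[\lambda,\nu]$ of degree
at most $n$, put
$$
L(q)=\bigl(T^k\,q(\Phi,\Phi^*)f\bigr)(0)\in\C^n .
$$
If $\deg q\le n-1$ and $g=q(\Phi,\Phi^*)f$, then $g$, $\Phi g$ and
$\Phi^*g$ lie in $H^2$. Thus $g\in\cN$, $Tg=\Phi g$ and
$T^*g=\Phi^*g$. Evaluating the second identity of (\ref{rec}) at the
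origin, we get
$$
L(\lambda q)=G(0)L(q)+K(0)L(\nu q).
$$
Write $\lambda I-G(0)-\nu K(0)=(m_{st})$ and $L=(L_1,\dots,L_n)$. The
last identity says that $\sum_tL_t(m_{st}q)=0$ for each $s$. Take for
$q$ the $(l,s)$ entry of the adjugate of $(m_{st})$, and sum over $s$.
This gives $L_l(D)=0$ for each $l$.

Therefore $\mathcal E=D(\Phi,\Phi^*)\theta E_iH^2$ satisfies the
hypotheses of Lemma \ref{zero}. So
$\mathcal E\subseteq\cA\cap E_iL^2$, which is $\{0\}$ by Lemma
\ref{factors}(b).
\end{proof}

We are ready for the main result.

\begin{theorem}\label{main}
Let $\Phi\in L^\infty_{M_n}$, with $\Phi$ or $\Phi^*$ of bounded type,
and suppose that
\begin{itemize}
\item[(i)] $T_\Phi$ is hyponormal;
\item[(ii)] $\ker[T_\Phi^*,T_\Phi]$ is invariant under $T_\Phi$.
\end{itemize}
Put $m=\deg\an$. Then there are an inner function
$\Theta\in H^\infty_{M_{n\times m}}$, a scalar inner function
$\theta$, and an orthogonal decomposition
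$$
H^2=\cH_0\oplus\Theta H^2_{\C^m}\oplus\cF
$$
with the following properties.
\begin{itemize}
\item[(a)] $\cH_0$ reduces $T_\Phi$, and $N=T_\Phi|_{\cH_0}$ is
normal.
\item[(b)] $\Phi\Theta=\Theta\Psi$, where $\Psi\in H^\infty_{M_m}$ is
normal and $\det(\lambda I-\Psi)=\an$.
\item[(c)] $\cF\subseteq\cH(\theta)$.
\end{itemize}
In particular, $T_\Phi$ has the form {\rm(\ref{form})}. If $\Phi$ is
rational, one can take $\Psi$ rational and $\theta$ a finite Blaschke
product, so that $\dim\cF<\infty$.
\end{theorem}

\begin{proof}
\emph{Step 1: a relation that is monic in $\Phi^*$.}
Let $D_1$ be the product of $D$ and the constant factors $p_i$, and
let $d$ be its total degree. By Lemma \ref{key},
$D_1(\Phi,\Phi^*)(I-\Pi)=0$. Taking adjoints, we obtain
\begin{equation}\label{Q}
Q(\Phi,\Phi^*)(I-\Pi)=0,\qquad
Q(\lambda,\nu)=\nu^d+\sum_{l<d}q_l(\lambda)\nu^l,
\end{equation}
where $Q\in\C[\lambda,\nu]$ has total degree $d$. We write
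$Q(T,T^*)=T^{*d}+\sum_{l<d}q_l(T)T^{*l}$.

Choose an inner $\theta_0$ such that
$\theta_0\Phi^j\Phi^{*l}E_i\in H^\infty$ whenever $j+l\le d$ and
$\Phi^*E_i$ is of bounded type. For these $i$ and for
$f\in\theta_0E_iH^2$,
\begin{equation}\label{deep}
T^jT^{*l}f=\Phi^j\Phi^{*l}f\quad(j+l\le d),\qquad
T^{*l}f\in\cN\quad(l<d).
\end{equation}

\emph{Step 2: the normal part.}
Put $\mathcal V=\theta_0(I-\Pi)H^2$ and
$$
\cH_0=\bigvee\{T^jT^{*l}f:\ f\in\mathcal V,\ j\ge0,\ 0\le l<d\}.
$$
By Lemma \ref{star}, (\ref{deep}) holds for $f\in\mathcal V$. Hence
$\cH_0\subseteq\cN$, and by (\ref{Q}), $Q(T,T^*)f=0$ for
$f\in\mathcal V$. By (\ref{rec}),
$$
T^*T^jT^{*l}f=T^jT^{*(l+1)}f\qquad(l<d).
$$
This vector lies in $\cH_0$; for $l=d-1$ we use $Q(T,T^*)f=0$. Thus
$\cH_0$ reduces $T$, and $N=T|_{\cH_0}$ is normal. The operator
$Q(N,N^*)$ commutes with $N$ and $N^*$ and annihilates $\mathcal V$,
so it is zero. Consequently
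\begin{equation}\label{perp}
Q(T,T^*)H^2\perp\cH_0.
\end{equation}

\emph{Step 3: if $p_i$ is analytic, then
$\theta_iE_iH^2\subseteq H^2\ominus\cH_0$ for some inner $\theta_i$.}

Suppose first that $KE_i=0$. For $g\in\cH_0$, (\ref{HK}) gives
$E_iH_{\Phi^*}g=(KE_i)^*H_\Phi g=0$. So the operator $Y:\cH_0\to L^2$,
$Yg=E_ig$, satisfies $YN^*=M_{\Phi}^*Y$. By the Fuglede--Putnam
Theorem, also $YN=M_\Phi Y$. Since $Y$ annihilates $\mathcal V$, it
follows that $Y=0$. Thus $E_iL^2\perp\cH_0$, and any $\theta_i$ with
$\theta_iE_i\in H^\infty$ will do.

Suppose next that $KE_i\ne0$. By Lemma \ref{star},
$A:=Q(\Phi,\Phi^*)E_i$ belongs to the field $\F[\Phi]E_i$. We claim
that $A\neq0$. Otherwise the relations $A=0$ and $p_i(\Phi)E_i=0$
express every $\Phi^j\Phi^{*l}E_i$ as an $H^\infty$-linear combination
of those with $j<\deg p_i$ and $l<d$. A single inner function $\omega$
then makes all the $\omega\Phi^j\Phi^{*l}E_i$ analytic. The closed
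span of the spaces $\omega\Phi^j\Phi^{*l}E_iH^2$ contradicts Lemma
\ref{factors}(c), and the claim follows.

Hence $B=(A+I-E_i)^{-1}$ exists over $\F$, and $AB=E_i$. Choose a
nonzero $\phi\in H^\infty$ with $\phi B\in H^\infty$. By (\ref{deep}),
$$
\theta_0\phi E_iH^2\subseteq\theta_0AH^2=Q(T,T^*)\theta_0E_iH^2,
$$
and the right side is orthogonal to $\cH_0$ by (\ref{perp}). Passing
to the closure, we may take for $\theta_i$ the inner part of
$\theta_0\phi$.

\emph{Step 4: the analytic part.}
By Step 3 and Lemma \ref{factors}(a), there is an inner multiple
$\theta$ of $\theta_0$ with
$\theta\Pi H^2\subseteq\cA\cap\cH_0^\perp$. Put
$$
\mathcal M=\bigvee_{k\ge0}\Phi^k\theta\Pi H^2 .
$$
Since $T=M_\Phi$ on $\cA$ and $\cH_0$ reduces $T$, we have
$\mathcal M\subseteq\cA\cap\cH_0^\perp$. The subspace $\mathcal M$ is
invariant under $z$ and $\Phi$, and
$\theta\Pi H^2\subseteq\mathcal M\subseteq\Pi L^2$. Therefore
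$\mathcal M=\Theta H^2_{\C^m}$, where $\Theta$ is inner and
$\Theta\Theta^*=\Pi$, and (b) holds with $\Psi=\Theta^*\Phi\Theta$.
Finally,
$$
\theta H^2\subseteq\theta(I-\Pi)H^2+\theta\Pi H^2
\subseteq\cH_0\oplus\mathcal M,
$$
which gives (c).

If $\Phi$ is rational, then so are the $E_i$ and $B$, by Lemma
\ref{rat}. We may then take $\phi$ to be a polynomial, and all the
scalar inner functions above to be finite Blaschke products. The
inclusion $\theta\Pi H^2\subseteq\Theta H^2_{\C^m}$ gives
$\theta\Theta^*\in H^\infty$. Hence $\Theta$ and $\Psi$ are rational.
\end{proof}

\section{When is $T_\Phi$ normal?}

If $\an=1$, the block $T_\Psi$ in (\ref{form}) is absent, and only
$\Lambda$ can prevent $T_\Phi$ from being normal. To deal with it we
need a lemma on recurrences.

\begin{lemma}\label{recur}
Let $\theta$ be inner, and let $u_k\in\cH(\theta)$ $(k\ge0)$ satisfy
$\|u_k\|\le cR^k$. If $(u_k)$ satisfies a nontrivial linear recurrence
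with coefficients in $\F$, then the $u_k$ span a finite dimensional
space over $\C$.
\end{lemma}

\begin{proof}
Take a recurrence $u_{k+s}=\sum_{j<s}a_ju_{k+j}$ $(k\ge0)$, with
$a_j\in\F$ and $s$ minimal; we may assume that $s\ge1$. The $s$
infinite columns $(u_{k+j})_{k\ge0}$, $j<s$, are independent over
$\F$. So some $s\times s$ minor of the matrix they form is nonzero. At
a point $z\in\mathbb D$ where this minor does not vanish,
$\lambda^s-\sum_ja_j(z)\lambda^j$ is the minimal polynomial of the
sequence $(u_k(z))$. Since $u_k(z)=O(R^k)$, its roots have modulus at
most $R$. Hence $a_j\in H^\infty$.

The functions $\theta\overline{u_k}$ lie in $H^2$ and satisfy the
recurrence with coefficients $\overline{a_j}$. The corresponding minor
is again nonzero, so $\overline{a_j}\in\F$ by Cramer's rule. The same
argument now gives $\overline{a_j}\in H^\infty$. Thus the $a_j$ are
constant.
\end{proof}

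\begin{definition}
A vector $e\in\C^n$ is \emph{regular} for $\Phi$ if there is an inner
function $\theta$ with the following property: whenever $k\ge0$,
$f\in\theta H^2$ and $\Phi f,\dots,\Phi^kf\in H^2$, the scalar
function $e^*\Phi^{k+1}f$ belongs to $H^2_\C$.
\end{definition}

The absence of nonzero regular vectors is preserved by direct sums of
symbols. The presence of a tensored-scalar singularity is not, since
the summands may be singular at different points.

\begin{theorem}\label{normal}
Let $\Phi$ satisfy the hypotheses of Theorem {\rm\ref{main}}. Suppose
that either
\begin{itemize}
\item[(a)] $[T_\Phi^*,T_\Phi]$ has finite rank, as it does when $\Phi$
is rational; or
\item[(b)] $\Phi$ has no nonzero regular vector.
\end{itemize}
Then $T_\Phi$ is normal if and only if $\an=1$. The ``only if'' part
needs neither {\rm(a)} nor {\rm(b)}.
\end{theorem}

\begin{proof}
If $T$ is normal, then $\ker H_\Phi=\ker H_{\Phi^*}$, and so
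$\Phi^*\cA\subseteq\cA$. Applying Lemma \ref{factors}(a) and (c) to
$\cA\cap E_iL^2$, we see that no $p_i$ is analytic.

Conversely, let $\an=1$. By Theorem \ref{main},
$\theta H^2\subseteq\cH_0\subseteq\cN$ for some inner $\theta$.

(a) As in Xia's model of a subnormal operator \cite{Xi}, we work with
the range $\mathcal R=\cN^\perp$ of the self-commutator, which is
invariant under $T^*$. Let $r_1,\dots,r_d$ be a basis of $\mathcal R$,
and let $p$ be the characteristic polynomial of the compression of $T$
to $\mathcal R$. Then $p(T)H^2\subseteq\cN$. The identity
$$
T^*T^k=T^kT^*+\sum_{j<k}T^j[T^*,T]T^{k-1-j}
$$
shows that $T^*p(T)\mathcal R\subseteq\sum_{j\le d}T^j\mathcal R$.
Apply (\ref{rec}) to $g=p(T)r_l$. This expresses $T^{k+d+1}r_l$ as a
linear combination of the $T^{k+j}r_t$ $(0\le j\le d,\ 1\le t\le d)$,
with matrix coefficients in $H^\infty$ that do not depend on $k$. So
the column $U_k$ formed by all the $T^{k+j}r_t$ satisfies
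$U_{k+1}=MU_k$ for a fixed $H^\infty$-matrix $M$. By the
Cayley--Hamilton Theorem, each sequence $(T^kr_l)_k$ satisfies a monic
scalar recurrence over $\F$.

Moreover, $T^kr_l\in\cH_0^\perp\subseteq\cH(\theta)$. By Lemma
\ref{recur}, $\mathcal R$ is contained in a finite dimensional
invariant subspace of $T$. Since $T$ is hyponormal, such a subspace is
spanned by eigenvectors of $T$, and these lie in $\cN$. Hence
$\mathcal R=\{0\}$.

(b) As in \cite{Ab} and \cite{CHL2}, we show that $K$ is a constant
unitary. Let $\mathcal L=\{g:z^jg\in\cN\text{ for all }j\ge0\}$. For
$g\in\mathcal L$, put $h=H_\Phi g$ and $h'=H_{\Phi^*}g$. Then
$$
H_\Phi(zg)=zh-\widehat h(-1),\qquad
H_{\Phi^*}(zg)=zh'-\widehat{h'}(-1).
$$
Comparing (\ref{HK}) for $g$ and for $zg$, we get
$K^*\widehat h(-1)=\widehat{h'}(-1)$ and
$K\widehat{h'}(-1)=\widehat h(-1)$. Let $\mathcal W\subseteq\C^n$ be
the span of all Fourier coefficients of the functions in
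$H_\Phi\mathcal L$. Since $z\mathcal L\subseteq\mathcal L$, we
conclude that $K^*w$ is constant and $KK^*w=w$ for each
$w\in\mathcal W$.

Let $e\perp\mathcal W$. If $f\in\theta H^2$ and
$\Phi f,\dots,\Phi^kf\in H^2$, then $z^j\Phi^kf=T^k(z^jf)\in\cN$ for
all $j$. Thus $\Phi^kf\in\mathcal L$, and so
$e^*\Phi^{k+1}f\in H^2_\C$. This means that $e$ is regular, whence
$e=0$. Therefore $\mathcal W=\C^n$ and $K$ is a constant unitary. Then
$H_\Phi=KH_{\Phi^*}$, and $T$ is normal.
\end{proof}

The next corollary shows that Theorem \ref{normal} contains
\cite[Theorem 7.3]{CHL2}, with the assumption on $\Phi^*$ removed.

\begin{corollary}
If $\Phi$ is normal, is of bounded type and has a tensored-scalar
singularity, then $\an=1$ and $\Phi$ has no nonzero regular vector.
Hence Abrahamse's conditions imply that $T_\Phi$ is normal.
\end{corollary}

\begin{proof}
Let $\ker H_\Phi\subseteq uH^2$, with $u$ inner and nonconstant. Then
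$\cA\subseteq u\cA$, so $\cA=\{0\}$. Thus $\an=1$ by Lemma
\ref{factors}(a), whose proof uses only the normality of $\Phi$.

By \cite[Lemma 5.2]{CHL2}, the right coprime factorization of $\Phi$
has the form $\Phi=A(u\Delta)^*$, where $A\in H^\infty$ and $\Delta$
is square inner. In particular, $A$ and $uI$ are right coprime. By
\cite[Theorem 4.16]{CHL2}, this is equivalent to the coprimeness of
$\delta=\det A$ and $u$. Put $M=\Delta\operatorname{adj}A$, so that
$\Phi M=\overline u\delta I$.

Let $e\ne0$ and an inner $\theta$ be given. Choose $k$ so that
$u^{k+1}$ does not divide $\theta$, and put
$\omega=\theta/\gcd(\theta,u^k)$. Then $u$ does not divide $\omega$.
Indeed, $\omega$ is coprime to $u^k/\gcd(\theta,u^k)$, so if $u$
divided $\omega$, that quotient would be constant and $u^{k+1}$ would
divide $\theta$. The function $f=\omega u^kM^{k+1}e$ lies in
$\theta H^2$, and $\Phi^jf\in H^2$ for $j\le k$. However,
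$e^*\Phi^{k+1}f=\|e\|^2\,\overline u\,\omega\delta^{k+1}$ is not
analytic. So $e$ is not regular.
\end{proof}

\section{The model space block cannot be omitted}

We now show that Theorem \ref{normal} fails without (a) or (b).
Indices $j$ in this section are read modulo $3$.

\begin{lemma}\label{three}
There are pairwise coprime infinite Blaschke products $B_0,B_1,B_2$
and functions $k_0,k_1,k_2\in H^\infty$ such that $|k_j|<1$ a.e.\ and
$$
B_{j+1}-k_jB_{j-1}\in B_jH^\infty\qquad(j=0,1,2).
$$
\end{lemma}

\begin{proof}
By conformal invariance we may work in the half-plane
$\operatorname{Re}s>0$. Let $\tau$ be large, and put
$\varepsilon=e^{-\tau}$. All implied constants below are absolute.
Define
$$
t_0=0,\qquad t_{i+1}=t_i+\tau+2^{-i},\qquad x_i=e^{t_i},\qquad
B_j(s)=\prod_{l\equiv j}\frac{x_l-s}{x_l+s}.
$$
Let $\phi(t)=\log\coth(t/2)$. For $t\ge1$, both $\phi(t)$ and
$-\phi'(t)$ are comparable to $e^{-t}$. For $d\ge1$ put
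$$
a_{i,d}=\phi(t_{i+d}-t_i)-\phi(t_i-t_{i-d}),
$$
omitting the second term if $d>i$. Let $i=3c+j$ with $0\le j\le2$.
Exactly $2c+j$ of the factors of $B_{j+1}B_{j-1}$ are negative at
$x_i$. Since $|x_l-x_i|/(x_l+x_i)=e^{-\phi(|t_l-t_i|)}$, we obtain
\begin{equation}\label{ratio}
\frac{B_{j+1}(x_i)}{B_{j-1}(x_i)}=(-1)^je^{-\delta_i},\qquad
\delta_i=\sum_{d\equiv1}a_{i,d}-\sum_{d\equiv2}a_{i,d}.
\end{equation}

By the mean value theorem (or directly, if $i=0$), $a_{i,1}$ is
comparable to $\varepsilon2^{-i}$. If $d\le i$, the two arguments in
$a_{i,d}$ exceed $d\tau$ and differ by at most $2^{d+1-i}$. Hence
$a_{i,d}=O(\varepsilon^d2^{d-i})$, and this bound is immediate for
$d>i$. The terms with $d\ge2$ therefore contribute
$O(\varepsilon^22^{-i})$ to $\delta_i$. So, for large $\tau$,
$\delta_i$ is positive and comparable to $\varepsilon2^{-i}$.

Put
$$
\gamma_l(s)=\frac{2\sqrt{sx_l}}{s+x_l}
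=\frac{2}{\sqrt{s/x_l}+\sqrt{x_l/s}}.
$$
On the closed half-plane with $0$ removed, $\gamma_l$ has positive
real part and modulus at most $\sqrt2$. Also $\gamma_l(x_l)=1$ and
$\gamma_l(x_i)\le2\varepsilon^{|i-l|/2}$. On sequences with the norm
$\sup_l2^l|c_l|$, the matrix $(\gamma_l(x_i))_{i,l}$ thus differs from
the identity by $O(\sqrt\varepsilon)$. Hence the system
$\sum_lc_l\gamma_l(x_i)=\delta_i$ has a real solution with
$c_l=\delta_l+O(\varepsilon^{3/2}2^{-l})$. For large $\tau$, all the
$c_l$ are positive.

The function $F=\sum_lc_l\gamma_l$ is bounded and analytic, has
positive real part a.e.\ on the boundary, and satisfies
$F(x_i)=\delta_i$. Put $k_j=(-1)^je^{-F}$ for $j=0,1,2$. By
(\ref{ratio}), $B_{j+1}-k_jB_{j-1}$ vanishes at the zeros of $B_j$,
which are simple.
\end{proof}

\begin{theorem}\label{counter}
There is a symbol $\Phi$, with $\Phi$ and $\Phi^*$ of bounded type and
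$\an=1$, such that $T_\Phi$ satisfies Abrahamse's conditions but is
not normal. One can take $n=3$ and $\Phi^3=I$. One can also take $n=6$
with all the factors $p_i$ singular.
\end{theorem}

\begin{proof}
Let $e_0,e_1,e_2$ be the standard basis of $\C^3$, and put
$$
Ue_j=e_{j+1},\qquad \Delta=\operatorname{diag}(B_0,B_1,B_2),\qquad
\Phi_0=\Delta U\Delta^*.
$$
Then $\Phi_0$ is unitary, with characteristic polynomial
$\lambda^3-1$. Define $K$ by $Ke_{j-1}=k_je_{j+1}$. We have
$\|K\|<1$ a.e., and
$$
(\Phi_0-K\Phi_0^*)e_j=\overline{B_j}\,(B_{j+1}-k_jB_{j-1})\,e_{j+1}
\in H^\infty .
$$
So $T_{\Phi_0}$ is hyponormal by Lemma \ref{GHR}. If $g\in\cN$, then
(\ref{HK}) gives $K^*Kh=h$ for $h=H_{\Phi_0^*}g$, and so $h=0$. As the
$B_j$ are pairwise coprime,
$$
\cN=\ker H_{\Phi_0^*}=\Delta H^2 .
$$
This subspace is invariant under $\Phi_0$ and $\Phi_0^*$. Therefore
$T_{\Phi_0}\cong T_U\oplus\Lambda$, where $\Lambda$ acts on
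$\cH(\Delta)\neq\{0\}$ and has a positive injective self-commutator.
This proves the assertion for $n=3$.

For $n=6$, put $W=\operatorname{diag}(I,\Delta)$ and
$$
\Xi=\begin{pmatrix}U&(1+\overline z)I\\(1+z)I&U\end{pmatrix},\qquad
\Phi=W\Xi W^*
=\begin{pmatrix}U&(1+\overline z)\Delta^*\\(1+z)\Delta&\Phi_0\end{pmatrix}.
$$
The operator $T_\Xi$ is the sum of a unitary and a self-adjoint
operator that commute, so it is normal. For $f\in\cH(\Delta)$ we have
$(1+\overline z)\Delta^*f\perp H^2$. Hence $\{0\}\oplus\cH(\Delta)$
reduces $T_\Phi$, with restriction $\Lambda$. Its orthogonal
complement is $WH^2$, and so $T_\Phi\cong T_\Xi\oplus\Lambda$. The
eigenvalues of $\Phi$ are $\omega\pm(1+z)/\sqrt z$ with $\omega^3=1$.
They all tend to infinity as $z\to0$, so every $p_i$ is singular.
\end{proof}

\section{Subnormal Toeplitz operators with rational symbols}

In this section, an analytic Toeplitz operator is one whose symbol
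lies in $H^\infty_{M_l}$ for some finite $l$. Direct summands are
allowed to be absent.

\begin{theorem}\label{rational}
Let $\Phi\in L^\infty_{M_n}$ be rational.
\begin{itemize}
\item[(a)] $T_\Phi$ is subnormal if and only if there are a constant
normal matrix $C$, a normal operator $N$ and a normal rational symbol
$\Psi_1\in H^\infty$ such that
$$
T_{\Phi\oplus C}\cong N\oplus T_{\Psi_1}.
$$
\item[(b)] Let $T_\Phi$ be subnormal. Then $T_\Phi$ is unitarily
equivalent to the direct sum of a normal operator and an analytic
Toeplitz operator if and only if every eigenvalue of the minimal
normal extension of its pure part is an eigenvalue of $T_\Phi$ of
infinite multiplicity.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Sufficiency is clear, since $M_{\Psi_1}$ is normal. Suppose that
$T_\Phi$ is subnormal. By Theorem \ref{main}, $T_\Phi=N\oplus T_1$,
where $T_1$ acts on $\cH_1=\Theta H^2_{\C^m}\oplus\cF$ and
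$\dim\cF<\infty$. If $m=0$, then $T_\Phi$ is normal, so we assume that
$m\ge1$.

Let $N_1$ be the minimal normal extension of $T_1$. Let $\mathcal K_0$
be its smallest reducing subspace containing $\Theta H^2_{\C^m}$. Then
$N_1|_{\mathcal K_0}$ is the minimal normal extension of $T_\Psi$, so
we may identify it with the restriction of $M_\Psi$ to a reducing
subspace of $L^2_{\C^m}$. The projection of $\cH_1$ onto
$\mathcal K_0^\perp$ is finite dimensional and invariant under $N_1$.
It therefore reduces $N_1$, and by minimality it equals
$\mathcal K_0^\perp$. Identify $N_1|_{\mathcal K_0^\perp}$ with a
normal matrix $C$ on $\C^d$. We may then assume that
$$
H^2_{\C^m}\oplus\{0\}\subseteq\cH_1\subseteq L^2_{\C^m}\oplus\C^d,
\qquad T_1=(M_\Psi\oplus C)|_{\cH_1},
$$
where the first inclusion has finite codimension.

Let $p$ be the characteristic polynomial of $\Lambda$. For
$(f,x)\in\cH_1$ we have $p(\Psi)f\in H^2_{\C^m}$, and hence
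$(\det p(\Psi))f\in H^2_{\C^m}$. Since $\an$ has no constant root,
$\det p(\Psi)$ is a nonzero rational function. So there is a
nonconstant finite Blaschke product $b$ with $bf\in H^2_{\C^m}$ for
all $(f,x)\in\cH_1$. Put
$$
\cH'=\{(f,\overline zx+g):\ (f,x)\in\cH_1,\ g\in H^2_{\C^d}\}
\subseteq L^2_{\C^m}\oplus L^2_{\C^d}.
$$
This subspace is invariant under $M_\Psi\oplus M_C$, and the
restriction $R$ is unitarily equivalent to $T_1\oplus T_C$. The
operator $V=M_b\oplus M_z$ commutes with $M_\Psi\oplus M_C$, and
$$
V\cH'\subseteq H^2_{\C^m}\oplus H^2_{\C^d}\subseteq\cH'.
$$
It follows that $V|_{\cH'}$ is a pure isometry whose range has finite
codimension, that is, a unilateral shift of finite multiplicity. Since
$R$ commutes with it, $R\cong T_{\Psi_1}$ for a matrix function
$\Psi_1\in H^\infty$. By Lemma \ref{GHR}, $\Psi_1$ is normal. The
self-commutator $H_{\Psi_1^*}^*H_{\Psi_1^*}$ has finite rank, so
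$\Psi_1$ is rational. This proves (a).

(b) Suppose that $T_\Phi\cong N'\oplus T_{\Psi'}$, with $N'$ normal
and $\Psi'\in H^\infty$. Then $\Psi'$ is normal, and $M_{\Psi'}$ is a
normal extension of the pure part of $T_\Phi$. If $c$ is an eigenvalue
of the minimal one, then $\det(\Psi'-cI)$ vanishes on a set of
positive measure, and hence identically. So $(\Psi'-cI)f=0$ for some
nonzero $f\in H^\infty$, and all the $z^kf$ are eigenvectors of
$T_{\Psi'}$.

For the converse we return to the proof of (a). Since $M_\Psi$ has no
eigenvalues, the eigenvectors of $T_1$ lie in $\{0\}\oplus\C^d$. They
span a reducing subspace contained in $\cF$. Transferring it to
$\cH_0$ and repeating the construction, we may assume that $T_1$ has
no eigenvalues. Each eigenvalue of $C$ is then an eigenvalue of the
minimal normal extension of the pure part of $T_\Phi$. By hypothesis,
it is an eigenvalue of $N$ of infinite multiplicity. Hence
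$N\cong N'\oplus T_C$ with $N'$ normal, and
$T_\Phi\cong N'\oplus T_{\Psi_1}$.
\end{proof}

The condition in (b) can fail, so the conjecture of \cite{CHKL} is
false.

\begin{example}\label{CHKL}
Let $\alpha,\beta>0$ with $\alpha^2+\beta^2=1$, and put
$$
\Phi=\begin{pmatrix}\alpha z&-\beta\overline z\\
\beta z^3&\alpha z\end{pmatrix}.
$$
Then $T=T_\Phi$ is subnormal, but it is not unitarily equivalent to
the direct sum of a normal operator and an analytic Toeplitz operator.
\end{example}

\begin{proof}
Let $e=(0,1)^t$ and $v=(0,z)^t$. The symbol is unitary, and
$\Phi f\in H^2$ whenever $f\in H^2\ominus\C e$. Moreover,
$$
Te=\alpha v,\qquad T^*e=0,\qquad T^*v=\alpha e .
$$
Thus $T$ restricts to an isometry $V$ of $H^2\ominus\C e$, and
$V^*v=0$. The vectors $e,v,Vv,V^2v,\dots$ are orthonormal and span a
reducing subspace for $T$. Therefore $T$ is the direct sum of an
isometry and the weighted shift $S$ with weights $\alpha,1,1,\dots$.
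In particular, $T$ is injective.

Let $\sigma$ be normalized arc length on $\mathbb T$, and put
$\mu=\beta^2\delta_0+\alpha^2\sigma$. The shift $S$ is multiplication
by the variable on the closure of the polynomials in $L^2(\mu)$. It is
thus a pure subnormal operator, and $0$ is an eigenvalue of its
minimal normal extension. Since $0$ is not an eigenvalue of $T$,
Theorem \ref{rational}(b) gives the result.
\end{proof}

\section{Concluding remarks}

Under Abrahamse's conditions, Theorem \ref{main} applies to every
symbol of bounded type, and Theorem \ref{counter} shows that the block
$\Lambda$ cannot be removed from it. For rational symbols, Theorem
\ref{rational} describes what the stronger assumption of subnormality
adds. For non-rational symbols we have not determined whether
subnormality rules out the phenomenon of Section 5.

\begin{problem}
Let $\Phi$ be of bounded type with $\an=1$, and let $T_\Phi$ be
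subnormal. Must $T_\Phi$ be normal?
\end{problem}

By Theorems \ref{main} and \ref{normal}, a counterexample would have
its pure part inside a model space, a self-commutator of infinite
rank, and a symbol with a nonzero regular vector.

\end{document}
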